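# Lower Bounds for Derivations in Kleene Algebra with Tests and Top

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long derivations in Kleene algebra have to be. Some valid equations of length $n$ and bounded star height can be derived from Kozen's axioms only with $2^{\Omega(n)}$ lines, and only by writing down an expression with $2^{2^{\Omega(n)}}$ symbols. Both bounds are unconditional and optimal. They persist in the presence of tests and top, and the cost remains exponential when derivations may use abbreviations and instantiate lemmas.

Changing the axioms does not remove the problem. The same bounds hold, with $\sqrt n$ in place of $n$, for every finite set of quasi-equations valid in the star-continuous models.

Our proofs interpret expressions as closed families of cosets in a finite group. Derivations preserve this interpretation as long as their star height stays small.

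*Key words and phrases:* Kleene algebra with tests; proof complexity; star height; closed languages.

## 1. Introduction

The valid equations between regular expressions were axiomatised by Krob [Kro91] and Kozen [Koz94], following proposals of Conway [Con71]. If $[e]$ is the language of $e$ and $\mathsf{KA}$ is Kozen's finite set of equations and implications, then
$$\mathsf{KA}\vdash e=f\iff [e]=[f].$$
Other finite systems have the same property [Bof95, KS12], and the result has been carried over to richer signatures, with tests [KS96], converse [ÉB95] or a constant $\top$. In the last case, Pous and Wagemaker [PW24] start from an arbitrary complete axiomatisation of regular expressions. They obtain all the laws of binary relations by adding axioms for tests together with
$$\text{(T)}\quad x\le\top\qquad\qquad\text{(F)}\quad x\le x\top x.$$

These theorems guarantee that a valid law has an algebraic derivation, but they do not say whether it can be written down. The usual completeness proofs determinise an automaton or compute its transition monoid, and then turn the result back into an expression. Each of the two steps costs an exponential. Pous and Wagemaker meet this cost in their reduction for (F), and they obtain a polynomial space algorithm by never building the expressions. Can derivations avoid the cost as well, perhaps with better axioms?

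To our knowledge, the only answer so far is conditional: derivations of polynomial size would give $\mathsf{NP}=\mathsf{PSPACE}$ (see [Wor08]). No such argument can account for the second exponential, since equivalence is decidable in exponential time.

We show that both exponentials are necessary. Our first example comes from a puzzle. An odd number $m$ of glasses stand upright on a table, and a move rearranges them and turns an even number of them over. After any sequence of moves, some glass is upright. For three suitable moves $a,b,c$, this fact is an inequation of length $O(m)$ and bounded star height:
$$(a+b+c)^*\le f_m.\tag{$\star$}$$
We prove the following about ($\star$), for Kozen's axioms with or without tests and top (Theorem 3.10).

- Every derivation contains an expression of star height $2^{\Omega(m)}$ and length $2^{2^{\Omega(m)}}$.
- Every derivation has $2^{\Omega(m)}$ lines, however long the lines are and however often they are reused.
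- The size is still $2^{\Omega(m)}$ if each distinct subexpression is counted once, and if one may prove lemmas, including implications, and instantiate them freely.

All these bounds are optimal up to the constants hidden in $\Omega$ (Theorem 5.1).

Our main result is that the phenomenon does not depend on Kozen's choice of axioms. There is a single family of valid inequations, of length $O(m^2)$, for which the three bounds hold in *every* finite axiomatisation whose rules are valid in the star-continuous models (Theorem 4.7). In particular, no such axiomatisation has derivations of polynomial size, even with lemmas and abbreviations.

The method is as follows. We map words to a finite group $G$. If every word is a factor of some word of $s^*$, and $s$ has small star height, then the image of $s^*$ is a subgroup of small index. We attach to an expression the cosets that arise from its stars of this kind. This family depends on the syntax of the expression, and not only on its language. Nevertheless, derivations of small height preserve it up to a weak closure operation. The two sides of ($\star$) have different closed families, because a subgroup of small index keeps track of fewer than half of the glasses.

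**Outline.** Section 2 defines derivations, removes tests and top from them, and reduces all our bounds to a bound on star height. Section 3 introduces the interpretation by cosets and treats Kozen's axioms. Section 4 builds on it to treat arbitrary axioms. Section 5 gives the upper bounds.

## 2. Preliminaries

We use the syntax of [PW24]. *Expressions* are built from letters with $+,\cdot,{}^*,0,1$, the constant $\top$, and a finite nonempty set of constants $\alpha,\beta,\dots$ called *atoms*. We write $e\le f$ for $e+f=f$.

An expression is *plain* if it contains neither $\top$ nor atoms, and *positive* if it is plain and does not contain $0$. A plain expression $e$ has a language $[e]$. If $e$ is positive, then $[e]$ is nonempty and each letter of $e$ occurs in some word of $[e]$. A finite alphabet $\Sigma$ also stands for the sum of its letters.

The *length* of an expression is its number of symbols, and its *height* is the nesting depth of its stars. The *star height* $\mathrm{sh}(L)$ of a regular language is the least height of a plain expression denoting it. We use the following result of Gruber and Holzer.

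**Theorem 2.1** ([GH08]). *If $e$ is a plain expression of length $n$, then $\mathrm{sh}[e]\le 3\log_2(n+1)+1$.*

### 2.1. Rules and derivations

A *rule* consists of finitely many equations, its *premises*, and one more equation, its *conclusion*. Its *instances* are obtained by applying a substitution $\sigma$ of expressions for letters. An *axiomatisation* is a set of rules, which we always assume to contain reflexivity, symmetry, transitivity and the congruence rules. A *derivation* is a sequence of equations, called *lines*, each of which is the conclusion of an instance of a rule whose premises occur earlier.

The axiomatisation $\mathsf{KA}$ consists of the axioms of idempotent semirings and
$$1+xx^*\le x^*,\qquad 1+x^*x\le x^*,\qquad xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y.$$
We obtain $\mathsf{KAT}_F$ by adding (T), (F) and
$$\text{(A)}\qquad \textstyle\sum_\alpha\alpha=1,\qquad \alpha\beta=0\quad(\alpha\ne\beta).$$

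A *quantale* is a complete lattice with a monoid product distributing over all joins. Its star is $x^*=\bigvee_i x^i$. A rule is *sound* if it holds in every quantale equipped with constants satisfying (A), (T) and (F). Thus the rules of $\mathsf{KAT}_F$ are sound, and so is every rule valid in star-continuous Kleene algebras.

Derivations are not written from scratch in practice, so we also consider a more generous notion. A *development* is a sequence of rules, called *lemmas*, the last of which is the equation to be proved. Each lemma comes with a derivation of its conclusion, in which its premises may be written as lines and the earlier lemmas may be used as rules. The *cost* of a development is its total number of lines plus its number of distinct subexpressions. This covers both abbreviations and the substitution rule of equational logic.

The first part of the next lemma uses an idea that goes back to Parikh [Par73].

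**Lemma 2.2.**

1. *In a fixed finite axiomatisation, a derivation with $L$ lines of an equation of length $n$ can be replaced by one with $L$ lines and $O(L+n)$ distinct subexpressions.*
2. *An equation with a development of cost $S$ has a derivation whose expressions have height at most $S^2$.*

*Proof.* (1) Call an expression *active* if it is a subexpression of the last line, or if it is $s\sigma$, where some line is obtained by the instance $\sigma$ of a rule and $s$ is a subexpression of that rule other than a letter. There are $O(L+n)$ active expressions.

Let $\varphi(t)=0$ if $t$ is not active. Otherwise, let $\varphi(t)$ be obtained by keeping the head symbol of $t$ and applying $\varphi$ to its arguments. For each instance used in the derivation we have $\varphi(s\sigma)=s(\varphi\circ\sigma)$, by induction on $s$. Hence applying $\varphi$ to all lines gives a derivation of the same equation. Its subexpressions are $0$ and images of active expressions.

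(2) Let $\rho_1,\rho_2,\dots$ be the lemmas. There are at most $S$ of them, and all expressions have height at most $S$. We show by induction on $i$ that if the values of a substitution $\theta$ have height at most $q$, then the conclusion of $\rho_i\theta$ can be derived from its premises within height $q+iS$.

Apply $\theta$ to the derivation of $\rho_i$. The resulting lines have height at most $q+S$. Each use of a lemma $\rho_j$ with $j<i$ becomes an instance under a substitution of height at most $q+S$. By induction we can replace it with a derivation of height at most $q+S+jS\le q+iS$. ∎

### 2.2. Removing tests and top

Fix an atom $\alpha_0$. The *collapse* $\lfloor e\rfloor$ of an expression is obtained by replacing $\alpha_0$ with $1$ and the other atoms with $0$, and then simplifying from the leaves upwards:
$$0+t,\ t+0\mapsto t,\qquad 0t,\ t0\mapsto 0,\qquad 0^*\mapsto 1,$$
$$\top+t,\ t+\top,\ \top^*\mapsto\top,\qquad \top t,\ t\top\mapsto\top\quad(t\ne0).$$
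The result is $0$, or $\top$, or a positive expression. We call these three cases the *kind* of $e$. Collapsing increases neither length nor height, and every subexpression of $\lfloor e\rfloor$ is the collapse of a subexpression of $e$.

To describe the effect on rules, we use closed languages [DKPP19]. Let $P$ be a set of equations between positive expressions over an alphabet $X$. A language $C\subseteq X^*$ is *$P$-closed* if
$$u[s]v\subseteq C\iff u[s']v\subseteq C$$
for all equations $s=s'$ in $P$ and all words $u,v$. A *positive rule over $X$* is a rule made of positive expressions, with premises $P$ and conclusion $\ell=r$, such that a $P$-closed language contains $[\ell]$ if and only if it contains $[r]$.

**Lemma 2.3.** *Consider a derivation from sound rules.*

1. *The two sides of each line have the same kind.*
2. *Suppose that a line of positive kind is obtained by the instance $\sigma$ of a rule $\rho$. Let $X$ be the set of letters $x$ of $\rho$ such that $\lfloor x\sigma\rfloor$ is positive. Then the collapse of this line follows from collapses of earlier lines by the instance $x\mapsto\lfloor x\sigma\rfloor$ of a positive rule over $X$.*

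*Proof.* We proceed by induction on the derivation. Consider a line obtained by the instance $\sigma$ of $\rho$, and define $X$ as above. Let $\sigma'$ map $x$ to $\lfloor x\sigma\rfloor$. Let $\tau$ fix the letters in $X$ and agree with $\sigma'$ on the others. Substituting positive expressions for letters preserves kinds, so
$$\lfloor s\sigma\rfloor=\lfloor s\tau\rfloor\sigma'$$
for every subexpression $s$ of $\rho$. By induction, the two sides of each premise of $\rho\tau$ have the same kind. Let $P$ consist of the collapses of the premises of positive kind.

Write $C_P(L)$ for the least $P$-closed language containing $L$. Left and right residuals of closed languages are closed, so $C_P(L)C_P(L')\subseteq C_P(LL')$. The closed languages therefore form a quantale, in which joins and products are the closures of unions and concatenations. The empty language is closed because $P$ is made of positive expressions, and a product of nonempty languages is nonempty.

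We may thus adjoin a new greatest element $\top$, whose product with a nonzero element on either side is $\top$, and whose product with zero is zero. The result is a quantale. It satisfies (T) and (F), and it satisfies (A) when $\alpha_0$ is $1$ and the other atoms are $0$.

Give each $x\in X$ the value $C_P\{x\}$. The value of $s\tau$ is then $0$, $\top$ or $C_P[\lfloor s\tau\rfloor]$, according to its kind. The premises of $\rho\tau$ hold, so its conclusion holds by soundness. This gives both statements. ∎

**Definition 2.4.** An equation between positive expressions over $\Sigma$ *requires height $H$* in an axiomatisation if each of its derivations over $\Sigma$ contains a subexpression $t$ of positive kind with $\mathrm{sh}[\lfloor t\rfloor]\ge H$.

**Proposition 2.5.** *Suppose that an equation of length $n$ requires height $H$.*

1. *Every derivation contains an expression of height at least $H$ and length at least $2^{(H-1)/3}-1$.*
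2. *If the axiomatisation is finite, every derivation has $\Omega(H)-n$ lines.*
3. *Every development has cost at least $\sqrt H$.*

*Proof.* Letters outside $\Sigma$ can be replaced with $0$ throughout a derivation. The first item then follows from Theorem 2.1. The others follow from the first and Lemma 2.2, since the height of an expression is at most its number of distinct subexpressions. ∎

## 3. Kozen's axioms

Fix a finite nonempty alphabet $\Sigma$, a finite group $G$ and a surjective homomorphism $h\colon\Sigma^*\to G$. Let $\Delta$ be such that every element of $G$ is the image of a word of length less than $\Delta$. For a plain expression $e$ over $\Sigma$, we write $h(e)$ for the set $h([e])$. The set $h(e^*)$ is a submonoid of a finite group, hence a subgroup.

### 3.1. Dense languages and star height

As in the theory of codes [BPR10], a language is *dense* if every word over $\Sigma$ is a factor of one of its words, and *thin* otherwise. We apply these terms to plain expressions through their languages.

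**Fact 3.1.** *Finite languages are thin. Subsets, finite unions and finite products of thin languages are thin.*

*Proof.* If no word of $L$ has the factor $z$, and no word of $L'$ has the factor $z'$, then no word of $L\cup L'$ or $LL'$ has the factor $zz'$. The other claims are immediate. ∎

The next proof adapts McNaughton's argument for group languages [McN67] to dense subsets of such languages.

**Lemma 3.2.** *Let $L$ be a dense regular language such that $h(L)$ is contained in a subgroup $K$ of index $q$. Then $\mathrm{sh}(L)\ge q/4\Delta$.*

*Proof.* Consider the graph whose vertices are the right cosets of $K$, with an edge labelled $a$ from $x$ to $xh(a)$. For each $g\in G$, fix a word $u_g$ of length less than $\Delta$ with $h(u_g)=g$.

Let $Z$ be a set of fewer than $q/4\Delta$ vertices. Choose a vertex $x$ and an element $g$ uniformly and independently. The pair $(x,xg)$ is uniformly distributed. For fixed $g$, each vertex on the path labelled $u_g$ from $x$ is uniformly distributed too, so this path meets $Z$ with probability less than $1/4$. Hence more than half of all ordered pairs of vertices are connected in both directions by paths avoiding $Z$.

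It follows that the graph without $Z$ has a strongly connected component $Y_Z$ with more than $q/2$ vertices. This component contains arbitrarily long paths. Moreover, $Y_{Z'}\subseteq Y_Z$ whenever $Z\subseteq Z'$ and both are defined.

Say that a plain expression $e$ *sweeps* a set $Y$ of vertices *from* $x$ if:

- all words of $[e]$ lead from $x$ to the same vertex;
- every path within $Y$ is a subpath of the path from $x$ labelled by some word of $[e]$.

We claim that if $e$ sweeps $Y_Z$ from $x$, then $e$ has height at least $q/4\Delta-|Z|$. The proof is by induction on $e$. Since $[e]$ is infinite, there are three cases.

- Let $e=e_1+e_2$. If neither summand sweeps $Y_Z$ from $x$, choose for each $i$ a path $p_i$ missed by $e_i$. By strong connectivity, $Y_Z$ contains a path of the form $p_1pp_2$. It is missed by $e$, a contradiction. So the induction hypothesis applies to a summand.
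- Let $e=e_1e_2$. Words act as permutations of the vertices, so all words of $[e_1]$ lead from $x$ to the same vertex $x'$. The same argument shows that $e_1$ sweeps $Y_Z$ from $x$ or $e_2$ sweeps it from $x'$. Indeed, an occurrence of $p_1pp_2$ in a concatenation of two paths has $p_1$ in the first or $p_2$ in the second.
- Let $e=e_1^*$. All words of $[e]$ lead from $x$ to $x$. Set $Z'=Z\cup\{x\}$. If $|Z'|\ge q/4\Delta$, we are done because $e$ has height at least $1$. Otherwise, the paths within $Y_{Z'}$ avoid $x$, so each of them occurs inside a single iteration of $e_1$. Thus $e_1$ sweeps $Y_{Z'}$ from $x$, and we conclude by induction.

It remains to check that an expression for $L$ sweeps the whole graph from the vertex $K$. Take a path with label $v$ starting at $y$. For each $g$, choose $u'_g$ such that $h(u_gvu'_g)=1$, and let $z$ be the concatenation of all the words $u_gvu'_g$. From any vertex $x$, the path labelled $z$ contains the given one, since $xg=y$ for some $g$. By density, $z$ is a factor of a word of $L$. ∎

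### 3.2. Closed families of cosets

Fix a number $d\ge1$. A *block* is a coset of a subgroup of index at most $d$. Left and right cosets give the same blocks, since $gK=(gKg^{-1})g$. For $A\subseteq G$ and a family $\mathcal B$ of cosets, we write $A\mathcal B$ for the family $\{gD\mid g\in A,\ D\in\mathcal B\}$, and similarly $\mathcal BA$.

**Definition 3.3** (Closure). A family $I$ of blocks is *closed* if, for every block $D$ and every subgroup $K$ of index at most $d$,
$$\bigl(\forall g\in D,\ Kg\in I\bigr)\ \text{ or }\ \bigl(\forall g\in D,\ gK\in I\bigr)\quad\Longrightarrow\quad D\in I.$$
We write $\mathrm{cl}\,\mathcal B$ for the least closed family containing a family $\mathcal B$ of blocks.

Thus a block belongs to a closed family once it is covered by members that are cosets of *one* subgroup, all on the same side. A cover by cosets of different subgroups does not suffice in general.

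Two consequences of the definition will be used throughout. A closed family contains every block included in one of its members. Translates of closed families are closed, so $g(\mathrm{cl}\,\mathcal B)g'=\mathrm{cl}(g\mathcal Bg')$.

**Definition 3.4** (Cosets of an expression). For plain expressions, set $B(0)=B(1)=B(a)=\emptyset$ and
$$B(e+f)=B(e)\cup B(f),\qquad B(ef)=B(e)h(f)\cup h(e)B(f),$$
$$B(e^*)=\begin{cases}\{h(e^*)\}&\text{if $e^*$ is dense,}\\ \emptyset&\text{otherwise.}\end{cases}$$
A plain expression is *tame* if $h(s^*)$ has index at most $d$ for each of its dense subexpressions $s^*$. For tame expressions, $B(e)$ consists of blocks, and we define
$$e\approx f\iff [e]=[f]\ \text{ and }\ \mathrm{cl}\,B(e)=\mathrm{cl}\,B(f).$$

For example, take one letter, $G=\mathbb Z/2$ and $d=2$. Then $B(a^*)=\{G\}$ and $B((aa)^*(1+a))=\{\{0\},\{1\}\}$. These families differ, but they have the same closure.

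By Lemma 3.2, an expression is tame whenever its subexpressions denote languages of star height at most $d/4\Delta$. Note also that $e+f\approx f$ holds exactly when $[e]\subseteq[f]$ and $B(e)\subseteq\mathrm{cl}\,B(f)$.

Let $N(e)$ be the set of words $w\in[e]$ such that $h(w)$ lies in no member of $B(e)$.

**Lemma 3.5.** *Let $e$ be a plain expression.*

1. *Every member of $B(e)$ is included in $h(e)$. If $e$ is thin, then $B(e)=\emptyset$.*
2. *The language $N(e)$ is thin.*

*Proof.* Both items are proved by induction on $e$. For the first, observe that if $ef$ is thin, then either both factors are thin or one of them denotes the empty language. For the second, we have $N(e+f)\subseteq N(e)\cup N(f)$ and $N(ef)\subseteq N(e)N(f)$, so Fact 3.1 applies. The language $N(e^*)$ is empty if $e^*$ is dense, and is included in a thin language otherwise. ∎

### 3.3. Invariance

**Lemma 3.6.** *Consider an instance of a rule of $\mathsf{KA}$ made of tame expressions. If its premises hold for $\approx$, then so does its conclusion.*

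*Proof.* The rules are valid for languages, so we only need to compare the closed families.

The two sides of a semiring axiom have the same family $B$. The congruence rules for sum and product hold because closure commutes with translations. The one for star holds because $B(e^*)$ depends only on $[e]$.

Consider $1+ee^*\le e^*$. If $e^*$ is thin, then so is the left-hand side, and its family is empty. Otherwise all its blocks are included in $h(e^*)$, which belongs to $B(e^*)$. The other unfolding axiom is symmetric.

Now suppose that $[ef]\subseteq[f]$ and $B(ef)\subseteq I$, where $I=\mathrm{cl}\,B(f)$. Set $K=h(e^*)$. We must show that
$$B(e^*f)=B(e^*)h(f)\cup KB(f)\subseteq I.$$
For $g\in h(e)$ we have $gB(f)\subseteq I$, hence $gI\subseteq I$. It follows that $gI\subseteq I$ for all $g\in K$, which deals with $KB(f)$.

It remains to show that $Kh(v)\in I$ when $e^*$ is dense and $v\in[f]$. The language $[e^*]v$ is a dense subset of $[f]$, so it contains a word $w$ outside $N(f)$. Thus $h(w)K'\in B(f)$ for some subgroup $K'$ of index at most $d$. Translating by the elements of $K$ gives
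$$gK'\in I\quad\text{for all } g\in Kh(w)=Kh(v).$$
Since $I$ is closed, it contains $Kh(v)$. The other induction rule is symmetric. ∎

**Proposition 3.7.** *Consider a derivation over $\Sigma$ in $\mathsf{KAT}_F$, in which all subexpressions of positive kind have tame collapses. Then $\lfloor e\rfloor\approx\lfloor f\rfloor$ for every line $e=f$ of positive kind.*

*Proof.* We proceed by induction on the derivation. Instances of (A), (T) and (F) collapse to $0=0$, $1=1$ or $\top=\top$.

Consider an instance $\sigma$ of a rule of $\mathsf{KA}$. By inspection of the rules and Lemma 2.3(1), if some $x\sigma$ has kind $\top$, then the conclusion has kind $0$ or $\top$. So we may assume that the substitution $\sigma'\colon x\mapsto\lfloor x\sigma\rfloor$ takes plain values. For each subexpression $s$ of the rule, $s\sigma'$ and $\lfloor s\sigma\rfloor$ then differ only by the simplifications involving $0$, which preserve both the language and the family $B$. The instance $\sigma'$ is therefore made of tame expressions, its premises hold for $\approx$, and Lemma 3.6 applies. ∎

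### 3.4. The glasses

Let $m\ge17$ be odd, and number the positions on the table from $0$ to $m-1$. Let $\Sigma=\{a,b,c\}$. Each of the three moves sends the glass at position $i$ to position $i+1$, for $1\le i\le m-2$. They differ on the two remaining glasses:

- $a$ sends $m-1$ to $0$, and $0$ to $1$;
- $b$ sends $m-1$ to $1$, and leaves $0$ in place;
- $c$ acts like $a$ and turns these two glasses over.

Let $V\subseteq\mathbb F_2^m$ be the group of vectors of even weight, seen as the ways of turning glasses over without moving them. Write $\delta_i$ for the $i$th unit vector. The moves define a homomorphism $h$ into $G=V\rtimes S_m$.

The element $h(a)$ is a cycle of order $m$. The element $h(a)^{-1}h(b)$ exchanges positions $0$ and $1$, and $h(a)^{-1}h(c)=\delta_0+\delta_1$. By conjugation, each adjacent transposition and each vector $\delta_i+\delta_{i+1}$ is the image of a word of length less than $2m$. Every element of $G$ is a product of at most $m^2$ of these. So $h$ is surjective, and we can take $\Delta=2m^3$.

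Let $U_i$ be the set of words that turn the glass initially at position $i$ an even number of times, and let $U_i'$ be its complement. With $p=(1+\Sigma)^{m-2}$ and $s=\Sigma^{m-2}$, we have
$$\begin{aligned}
U_0&=1+bU_0+aU_1+cU_1', & U_0'&=bU_0'+aU_1'+cU_1,\\
U_1&=p+sU_{m-1}, & U_1'&=sU_{m-1}',\\
U_{m-1}&=1+bU_1+aU_0+cU_0',\qquad & U_{m-1}'&=bU_1'+aU_0'+cU_0.
\end{aligned}$$
Eliminating the six unknowns by Arden's rule gives fixed expressions in $a,b,c,p,s$. We thus obtain positive expressions $g_0$ and $g_{m-1}$ for $U_0$ and $U_{m-1}$, of length $O(m)$ and bounded height. Set
$$f_m=p+p\,g_{m-1}+g_0.$$

**Lemma 3.8.** *The inequation ($\star$) is valid. For each $D\in B(f_m)$, there is a glass that all elements of $D$ leave upright.*

*Proof.* Since $m$ is odd, every word lies in some $U_i$. For $i\ge1$, the words of $U_i$ of length at least $m-1-i$ form the language $\Sigma^{m-1-i}U_{m-1}$, and the shorter ones lie in $[p]$. So $[f_m]=\Sigma^*$.

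Since $p$ contains no star, $B(f_m)=h(p)B(g_{m-1})\cup B(g_0)$. By Lemma 3.5(1), each member is included in $h(U_0)$, or in $h(vU_{m-1})\subseteq h(U_{m-1-|v|})$ for some word $v$ of length at most $m-2$. ∎

From now on, let $d=2^{m/8-2}$.

**Lemma 3.9.** *For each subgroup $K$ of index at most $d$, there is a set $Y$ of more than $m/2$ positions such that $\delta_i+\delta_j\in K$ for all $i,j\in Y$.*

*Proof.* Let $C=K\cap V$, and let $\overline K$ be the image of $K$ in $S_m$. Then $[G:K]=[V:C]\,[S_m:\overline K]$. The subspace $C$ is invariant under $\overline K$. So is its orthogonal $C^\perp\subseteq\mathbb F_2^m$, which has $2[V:C]$ elements.

Call $i$ and $j$ equivalent if $\delta_i+\delta_j\in C$, that is, if $z_i=z_j$ for all $z\in C^\perp$. Suppose that no class has more than $m/2$ elements. Then at least $m^2/2$ ordered pairs are inequivalent, and a random $z\in C^\perp$ separates each of them with probability $1/2$.

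Some $z\in C^\perp$ therefore has a weight $x$ with $2x(m-x)\ge m^2/4$, so that $\min(x,m-x)\ge m/8$. The orbit of $z$ under $S_m$ is covered by $[S_m:\overline K]$ images of $C^\perp$. Hence
$$2^{m/8}\le\binom mx\le[S_m:\overline K]\,|C^\perp|=2[G:K]\le2^{m/8-1},$$
a contradiction. ∎

**Theorem 3.10.** *In $\mathsf{KA}$ and in $\mathsf{KAT}_F$, the inequation ($\star$) requires height $2^{m/8-5}/m^3$. Consequently, its derivations have $2^{\Omega(m)}$ lines and contain an expression of length $2^{2^{\Omega(m)}}$, and its developments have cost $2^{\Omega(m)}$.*

*Proof.* The stated height is $d/4\Delta$. If ($\star$) did not require it, then Lemma 3.2 and Proposition 3.7 would give
$$\{G\}=B(\Sigma^*)\subseteq\mathrm{cl}\,B(f_m).$$

Let $\gamma_i\in V$ turn over all glasses except the $i$th. Let $I$ be the family of blocks that contain $\gamma_i$ for fewer than half of the positions $i$. Clearly $G\notin I$. By Lemma 3.8, each member of $B(f_m)$ contains at most one $\gamma_i$, so $B(f_m)\subseteq I$. It suffices to show that $I$ is closed.

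Let $D$ be a block outside $I$, and let $K$ have index at most $d$. Take $Y$ from Lemma 3.9. Two majorities intersect, so $\gamma_i\in D$ for some $i\in Y$. Since $\gamma_j=\gamma_i+\delta_i+\delta_j$, both $K\gamma_i$ and $\gamma_iK$ contain $\gamma_j$ for all $j\in Y$. Neither belongs to $I$, as required.

The remaining claims follow from Proposition 2.5. ∎

**Remark 3.11.** The asymptotic bounds carry over to any finite axiomatisation whose rules are derivable in $\mathsf{KAT}_F$, such as those of [Bof95, KS12]. It suffices to replace each step with an instance of a fixed derivation.

## 4. Arbitrary axioms

A sound rule need not be derivable in $\mathsf{KAT}_F$. Its premises may describe any rewriting system, and its soundness may depend on a difficult property of that system. We therefore rely only on the closed languages of Lemma 2.3, and on a bound $k$ on the number of letters in a rule.

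Since ($\star$) is itself a sound rule with three letters, we need another example. In this section, $\Sigma=\{a_1,\dots,a_m\}$, the group is $G=\mathbb F_2^m$, written additively, and $h(a_i)=\delta_i$. We can take $\Delta=m+1$.

### 4.1. Invariance under positive rules

**Proposition 4.1.** *Let $d_0\ge1$ satisfy $(2^kd_0)^{2^k}\le d$. Consider a positive rule over a set $X$ of at most $k$ letters, and a substitution $\sigma$ of positive expressions over $\Sigma$ for these letters. For $J\subseteq X$, write $T_J=(\sum_{x\in J}x\sigma)^*$. Assume that:*

1. *the expressions $x\sigma$ and all sides of the instance $\sigma$ of the rule are tame;*
2. *if $T_J$ is dense, then $h(T_J)$ has index at most $d_0$.*

*If the premises of the instance hold for $\approx$, then so does its conclusion.*

We fix these data until the end of the subsection. We would like to apply the definition of positive rules to the set of words $u\in X^*$ such that $B(u\sigma)$ lies in a given closed family. This fails, because a star of the rule may contribute a block that none of its finite unfoldings has. We shall give additional blocks to certain long words, in a way that is compatible with rewriting by the premises.

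For a word $u=x_1\cdots x_l$ over $X$, write
$$h_u=h(u\sigma),\qquad B_u=B(u\sigma),\qquad N_u=N(x_1\sigma)\cdots N(x_l\sigma).$$
We have $B_{uv}=(B_u+h_v)\cup(h_u+B_v)$.

For $x\in X$, let $W_x$ be the subspace generated by the differences of elements of $h_x$. Call $J\subseteq X$ *full* if $T_J$ is dense, and define
$$W=\bigcap_{J\text{ full}}\ \sum_{x\in J}W_x,$$
with $W=G$ if no set is full. The subspace $h(T_J)$ is generated by $\sum_{x\in J}W_x$ and at most $k$ further vectors. So each term of the intersection has index at most $2^kd_0$, and $W$ has index at most $d$. Its cosets are blocks.

A word $u\in X^*$ is *saturated* if, for some full set $J$, each letter of $J$ occurs more than $m$ times in $u$.

**Lemma 4.2.** *Let $s^*$ be a subexpression of the rule such that $s^*\sigma$ is dense. Then $W\subseteq h(s^*\sigma)$, and $[s^*]$ contains a saturated word.*

*Proof.* The set $J$ of letters of $s$ is full, since $[s^*\sigma]\subseteq[T_J]$. Each $x\in J$ occurs in a word of $[s]$. The subspace $h(s^*\sigma)$ thus contains a translate of $h_x$, and hence contains $W_x$. Concatenating enough such words gives a saturated word. ∎

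**Lemma 4.3.** *If $u$ is saturated and $w\in[u\sigma]\setminus N_u$, then $W+h(w)\in\mathrm{cl}\,B_u$.*

*Proof.* Write $u=x_1\cdots x_l$ and $w=w_1\cdots w_l$ with $w_j\in[x_j\sigma]$. Some $w_i$ lies outside $N(x_i\sigma)$, so $K+h(w_i)\in B_{x_i}$ for some subspace $K$ of index at most $d$.

The sum of $m$ or more copies of $h_x$ is a coset of $W_x$, because $W_x$ has dimension at most $m$. As $u$ is saturated, the set $\sum_{j\ne i}h_{x_j}$ is invariant under translation by $W$. This set contains $h(w)-h(w_i)$. Hence $K+g\in B_u$ for all $g\in W+h(w)$, and we conclude by closure. ∎

**Lemma 4.4.** *There is a word $z$ over $\Sigma$ such that, whenever $w\in N_u$ has the factor $z$:*

1. *the word $u$ is saturated;*
2. *$W+h(w)\in\mathrm{cl}\,B(s\sigma)$ for every side $s$ of the rule with $u\in[s]$.*

*Proof.* By Fact 3.1, it suffices to show that the words $w$ violating each item form a thin language.

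Suppose that $u$ is not saturated, and let $J$ be the set of letters occurring more than $m$ times in it. Then $T_J$ is thin, and $u$ has at most $km$ occurrences of letters outside $J$. Therefore
$$N_u\subseteq\Bigl([T_J]\cdot\bigl(\{\epsilon\}\cup\textstyle\bigcup_{x\in X}N(x\sigma)\bigr)\Bigr)^{km+1}.$$
This language is thin by Lemma 3.5(2), and there are finitely many sets $J$.

For a subexpression $s$ of the rule, let $M(s)$ consist of the words $w\in\bigcup_{u\in[s]}N_u$ such that $W+h(w)\notin\mathrm{cl}\,B(s\sigma)$. We have
$$M(1)\subseteq\{\epsilon\},\quad M(x)\subseteq N(x\sigma),\quad M(s+t)\subseteq M(s)\cup M(t),\quad M(st)\subseteq M(s)M(t).$$
If $s^*\sigma$ is thin, then so is $M(s^*)$. If it is dense, then $M(s^*)$ is empty, because Lemma 4.2 gives $W+h(w)\subseteq h(s^*\sigma)$ for all $w\in[s^*\sigma]$. Thus each $M(s)$ is thin, and the rule has finitely many sides. ∎

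Call a word over $\Sigma$ *generic* if it has the factor $zzz$. If a generic word is cut into three pieces, one of them has the factor $z$. We define
$$B_u^+=\begin{cases}B_u\cup\{W+h(w)\mid w\in[u\sigma]\text{ generic}\}&\text{if $u$ is saturated,}\\ B_u&\text{otherwise.}\end{cases}$$
Extending a word preserves both saturation and genericity, so
$$h_v+B_u^++h_{v'}\subseteq B^+_{vuv'}.\tag{1}$$

**Lemma 4.5.** *For every side $s$ of the rule, $\ \mathrm{cl}\,B(s\sigma)=\mathrm{cl}\bigcup_{u\in[s]}B_u^+$.*

*Proof.* We first check that $B_u\subseteq\mathrm{cl}\,B(s\sigma)$ for $u\in[s]$, by induction on the subexpressions $s$ of the rule. Only the case of a star needs an argument. If $s^*\sigma$ is dense, the blocks of $B_u$ are included in $h_u\subseteq h(s^*\sigma)$. If it is thin, then so is $u\sigma$, and $B_u$ is empty.

Now take an additional block $W+h(w)$ of $B_u^+$. It belongs to $\mathrm{cl}\,B(s\sigma)$, by Lemma 4.4(2) if $w\in N_u$, and by Lemma 4.3 otherwise. This proves the inclusion from right to left.

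The other inclusion is also proved by induction on subexpressions. Letters, $1$ and sums are immediate, and products follow from (1). For a star, we may assume that $s^*\sigma$ is dense. Let $K=h(s^*\sigma)$ and $g\in K$.

Concatenate three words of $[s^*]$: a saturated one, one whose instance contains a generic word, and one chosen to correct the image under $h$. We get a saturated $u\in[s^*]$ and a generic $w\in[u\sigma]$ with $h(w)=g$. The right-hand side thus contains $W+g$ for every $g\in K$. Being closed, it contains $K$. ∎

*Proof of Proposition 4.1.* Let $P$ be the set of premises and $\ell=r$ the conclusion. The set of words $u$ with $[u\sigma]\subseteq[r\sigma]$ is $P$-closed and contains $[r]$, so $[\ell\sigma]\subseteq[r\sigma]$. By symmetry, it remains to show that $B(\ell\sigma)\subseteq I$, where $I=\mathrm{cl}\,B(r\sigma)$. Set
$$C=\{u\in X^*\mid B_u^+\subseteq I\}.$$
By Lemma 4.5, we have $[r]\subseteq C$, and it suffices to prove $[\ell]\subseteq C$. This follows once we show that $C$ is $P$-closed.

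Let $s=s'$ be a premise, read in either direction. Assume $u_1[s']u_2\subseteq C$, and let $u=u_1u_0u_2$ with $u_0\in[s]$. By (1) and Lemma 4.5, we have $h_{u_1}+\mathrm{cl}\,B(s'\sigma)+h_{u_2}\subseteq I$. Since $s\sigma\approx s'\sigma$, we obtain
$$h_{u_1}+\mathrm{cl}\,B(s\sigma)+h_{u_2}\subseteq I,\tag{2}$$
$$\text{every word of $[u_0\sigma]$ lies in $[u_0'\sigma]$ for some $u_0'\in[s']$.}\tag{3}$$

The family $B_u$ is the union of
$$B_{u_1}+h_{u_0}+h_{u_2},\qquad h_{u_1}+B_{u_0}+h_{u_2},\qquad h_{u_1}+h_{u_0}+B_{u_2}.$$
The middle family is included in $I$, by Lemma 4.5 and (2). By (3), each block of the other two belongs to $B_{u_1u_0'u_2}$ for some $u_0'\in[s']$, and hence to $I$. So $B_u\subseteq I$.

Finally, suppose that $u$ is saturated and $w\in[u\sigma]$ is generic. We must show that $W+h(w)\in I$. If $w\notin N_u$, this follows from Lemma 4.3. Otherwise $w=w_1w_0w_2$ with $w_i\in N_{u_i}$, and one of the three pieces has the factor $z$.

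- If it is $w_0$, then $W+h(w_0)\in\mathrm{cl}\,B(s\sigma)$ by Lemma 4.4(2), and we conclude by (2).
- If it is $w_1$ or $w_2$, then $u_1$ or $u_2$ is saturated by Lemma 4.4(1). Choose $u_0'$ for $w_0$ as in (3). The word $u'=u_1u_0'u_2$ is saturated and $w\in[u'\sigma]$, so $W+h(w)\in B^+_{u'}\subseteq I$.

Hence $u\in C$. ∎

### 4.2. Hard inequations

We now need a cover of $\mathbb F_2^m$ by few large cosets, whose closure does not contain the whole group. We take it from propositional proof complexity.

The assignments falsifying a non-tautological clause $c$ in $m$ variables form a coset $D_c\subseteq\mathbb F_2^m$. A set of clauses is unsatisfiable exactly when these cosets cover $\mathbb F_2^m$.

The *polynomial calculus* over $\mathbb F_2$ starts from the polynomials $y_i^2-y_i$ and the multilinear indicator polynomials of the cosets $D_c$. It may add two polynomials, or multiply a polynomial by a variable. A polynomial is *derivable in degree $t$* if it has such a derivation in which all polynomials have degree at most $t$. Alekhnovich and Razborov proved that random sets of clauses witness the following statement.

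**Theorem 4.6** ([AR03]). *There are constants $\lambda$ and $\kappa>0$ such that, for all large $m$, there is an unsatisfiable set $F_m$ of $O(m)$ clauses in $m$ variables, each with at most $\lambda$ literals, from which the polynomial $1$ is not derivable over $\mathbb F_2$ in degree $\kappa m$.*

For $c\in F_m$, the language $h^{-1}(D_c)$ is recognised by an automaton with at most $2^\lambda$ states, which records the parities of the letters corresponding to the variables of $c$. State elimination gives a positive expression $e_c$ for it, of length $O(m)$ and bounded height. Since $F_m$ is unsatisfiable, the inequation
$$\Sigma^*\le\sum_{c\in F_m}e_c\tag{$\star\star$}$$
is valid. It has length $O(m^2)$ and bounded height.

**Theorem 4.7.** *Fix $k$, and consider any axiomatisation made of sound rules with at most $k$ letters each. Then ($\star\star$) requires height $2^{\Omega(m)}$. Consequently, its derivations contain an expression of length $2^{2^{\Omega(m)}}$, and its developments have cost $2^{\Omega(m)}$. If the axiomatisation is finite, its derivations have $2^{\Omega(m)}$ lines.*

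*Proof.* For large $m$, set
$$t=\lfloor\kappa m/2\rfloor,\qquad d=2^t,\qquad d_0=2^{t/2^k-k},\qquad H=\frac{d_0}{4(m+1)}-1.$$
Then $H=2^{\Omega(m)}$. Suppose that ($\star\star$) has a derivation over $\Sigma$ in which the collapses of all subexpressions of positive kind denote languages of star height less than $H$.

By Lemma 3.2, these collapses are tame. By Lemma 2.3, the collapsed lines of positive kind follow from one another by instances of positive rules with at most $k$ letters. In each such instance, the languages $[T_J]$ have star height at most $H+1$. So $h(T_J)$ has index at most $d_0$ whenever $T_J$ is dense, again by Lemma 3.2. Proposition 4.1 applies at every step, and yields
$$G\in\mathrm{cl}\bigcup_{c\in F_m}B(e_c).$$

Let $I$ be the family of blocks whose multilinear indicator polynomial is derivable from $F_m$ in degree $2t$. We claim that $I$ is closed. A block has codimension at most $t$, so its indicator has degree at most $t$.

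Let $D$ be a block and $K$ a subspace such that $K+g\in I$ for all $g\in D$. Adding the indicators of the distinct cosets $K+g$ gives the indicator of $K+D$. Multiply it by the indicator of $D$, one monomial at a time, and reduce with the polynomials $y_i^2-y_i$. This derives the indicator of $D$ in degree $2t$, which proves the claim.

The family $I$ contains each $D_c$, and hence all blocks of $B(e_c)$, by Lemma 3.5(1). It therefore contains $G$, whose indicator is $1$. This contradicts Theorem 4.6.

So ($\star\star$) requires height $H$, and the remaining claims follow from Proposition 2.5. ∎

## 5. Matching upper bounds

The following bounds are implicit in the automata-theoretic proofs of completeness [Koz94, Wor08]. We include an argument that makes the counting explicit.

**Theorem 5.1.** *Every valid equation of length $n$ between plain expressions has a derivation in $\mathsf{KA}$ with $2^{O(n)}$ lines and $2^{O(n)}$ distinct subexpressions. Its expressions have height $2^{O(n)}$ and length $2^{2^{O(n)}}$.*

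*Proof.* By Lemma 2.2(1), it suffices to bound the number of lines for a valid inequation $e\le f$.

The partial derivatives of $f$ form an automaton for $[f]$, whose set of states $Q$ consists of $O(n)$ expressions of polynomial length, with initial state $f$ [Ant96]. Induction on $q$ gives derivations of polynomial size of $aq'\le q$ for each transition from $q$ to $q'$ labelled $a$, and of $1\le q$ for each accepting state.

For $S\subseteq Q$, write $\overline S$ for the sum of its members and $Sw$ for the set of states reached from $S$ by a word $w$. We can derive $a\,\overline{Sa}\le\overline S$.

Enumerate the subsets of $Q$ as $P_1,\dots,P_N$. Let $E^0_{S,T}$ be the sum of the letters $a$ with $Sa=T$, plus $1$ if $S=T$. For $P=P_j$, set
$$E^j_{S,T}=E^{j-1}_{S,T}+E^{j-1}_{S,P}\,(E^{j-1}_{P,P})^*\,E^{j-1}_{P,T}.$$
We derive, by induction on $j$,
$$E^j_{S,T}\,\overline T\le\overline S\qquad\text{and}\qquad E^j_{S,R}\,E^j_{R,T}\le E^j_{S,T}\quad(R\in\{P_1,\dots,P_j\}).$$
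Write $y=E^{j-1}_{P,P}$. The first inequation follows from $y^*\overline P\le\overline P$, which is given by an induction rule. For the second, we expand the product and use the previous stage when $R\ne P$, together with $y\le y^*$ and $y^*y^*\le y^*$. Each inequation takes a constant number of new lines.

Write $E_{S,T}=E^N_{S,T}$. For every subexpression $g$ of $e$ and every $S$, we derive
$$g\le\sum\{E_{S,T}\mid T=Sw\text{ for some }w\in[g]\},$$
by induction on $g$. Constants, letters and sums are immediate. Products use $E_{S,R}E_{R,T}\le E_{S,T}$. For $g^*$, the right-hand side $x$ satisfies $1\le x$ and $xg\le x$, so an induction rule gives $g^*\le x$.

Finally take $g=e$ and $S=\{f\}$. Each set $T$ in the sum contains an accepting state, so $E_{S,T}\le E_{S,T}\overline T\le f$. The total number of lines is polynomial in $n$ and $N=2^{O(n)}$. ∎

**Remark 5.2.** Unlike tests and top alone, intersection saves an exponential. Add $\top$ and an operation $\cap$, with rules making them a greatest element and a binary meet. For $S\subseteq Q$, let $X_S$ be the meet of $S$, and let $w^{-1}S$ be the set of states with a path labelled $w$ into $S$. Then $aX_S\le X_{a^{-1}S}$, and induction on $g$ gives
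$$gX_S\le\sum\{X_{w^{-1}S}\mid w\in[g]\}.$$
If $S$ is the set of accepting states, then $1\le X_S$, and $f\in w^{-1}S$ for all $w\in[e]$. This derives $e\le f$ with $2^{O(n)}$ symbols and no new starred subexpression.

## 6. Conclusion

In the worst case, deriving a regular identity of length $n$ from Kozen's axioms takes $2^{\Theta(n)}$ lines and $2^{2^{\Theta(n)}}$ symbols, with or without tests and top. Every finite sound axiomatisation needs $2^{\Omega(\sqrt n)}$ lines and $2^{2^{\Omega(\sqrt n)}}$ symbols. All these bounds have the same cause: equations of bounded star height may force a derivation through languages of exponential star height.

**Related work.** Conway [Con71] showed that no finite set of equations is complete, by altering the star in algebras of subsets of finite groups. We borrow from him the idea of examining the subgroup generated by a starred expression. His method builds a model of the axioms that refutes a valid equation, which is impossible for a complete axiomatisation. Our interpretation respects the axioms only up to a given height.

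Worthington [Wor08] showed that certificates made of matrices can be produced in polynomial space, and thus have exponential size. This is consistent with our bounds, since expanding the star of a matrix into expressions costs another exponential. Gruber and Holzer [GH08] used star height to bound the length of expressions for a given language. In our setting the languages in the equation have short expressions, and the difficulty is to show that a complicated language must appear somewhere in every derivation.

Hrubeš [Hru09] proved exponential lower bounds for Hilbert systems of modal and intuitionistic logic by monotone interpolation. Jeřábek [Jeř09] showed that the substitution rule gives an exponential speed-up in such logics. Our bounds survive substitution because it only adds heights.

The closure of Definition 3.3 is an analogue, for arbitrary finite groups, of bounded-width resolution over linear equations [IS20]. Lemma 3.9 plays the role of the support theorems for symmetric circuits [AD17]. Hiding a parity defect among unobserved positions is the idea of Cai, Fürer and Immerman [CFI92].

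**Future work.** We do not know whether $\sqrt n$ can be replaced with $n$ for all finite sound axiomatisations. Our notion of soundness is also more demanding than the one in [PW24], where implications only need to hold for languages and binary relations. Theorem 4.7 does not cover rules that hold in those two classes but fail in some star-continuous model, nor rules with side conditions such as Salomaa's. Finally, Remark 5.2 shows that star height is no obstacle once intersection is available, so lower bounds for that signature would need another method.

## References

- **[AD17]** M. Anderson and A. Dawar. On symmetric circuits and fixed-point logics. *Theory of Computing Systems* 60, 2017.
- **[Ant96]** V. Antimirov. Partial derivatives of regular expressions and finite automaton constructions. *Theoretical Computer Science* 155, 1996.
- **[AR03]** M. Alekhnovich and A. Razborov. Lower bounds for polynomial calculus: nonbinomial case. *Proceedings of the Steklov Institute of Mathematics* 242, 2003.
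- **[Bof95]** M. Boffa. Une condition impliquant toutes les identités rationnelles. *RAIRO Informatique Théorique et Applications* 29, 1995.
- **[BPR10]** J. Berstel, D. Perrin and C. Reutenauer. *Codes and Automata*. Cambridge University Press, 2010.
- **[CFI92]** J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
- **[Con71]** J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.
- **[DKPP19]** A. Doumane, D. Kuperberg, D. Pous and C. Pradic. Kleene algebra with hypotheses. In *Proc. FoSSaCS*, 2019.
- **[ÉB95]** Z. Ésik and L. Bernátsky. Equational properties of Kleene algebras of relations with conversion. *Theoretical Computer Science* 137, 1995.
- **[GH08]** H. Gruber and M. Holzer. Finite automata, digraph connectivity, and regular expression size. In *Proc. ICALP*, 2008.
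- **[Hru09]** P. Hrubeš. On lengths of proofs in non-classical logics. *Annals of Pure and Applied Logic* 157, 2009.
- **[IS20]** D. Itsykson and D. Sokolov. Resolution over linear equations modulo two. *Annals of Pure and Applied Logic* 171, 2020.
- **[Jeř09]** E. Jeřábek. Substitution Frege and extended Frege proof systems in non-classical logics. *Annals of Pure and Applied Logic* 159, 2009.
- **[Koz94]** D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Information and Computation* 110, 1994.
- **[Kro91]** D. Krob. Complete systems of B-rational identities. *Theoretical Computer Science* 89, 1991.
- **[KS96]** D. Kozen and F. Smith. Kleene algebra with tests: completeness and decidability. In *Proc. CSL*, 1996.
- **[KS12]** D. Kozen and A. Silva. Left-handed completeness. In *Proc. RAMiCS*, 2012.
- **[McN67]** R. McNaughton. The loop complexity of pure-group events. *Information and Control* 11, 1967.
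- **[Par73]** R. Parikh. Some results on the length of proofs. *Transactions of the American Mathematical Society* 177, 1973.
- **[PW24]** D. Pous and J. Wagemaker. Completeness theorems for Kleene algebra with tests and top. *Logical Methods in Computer Science* 20(3:27), 2024.
- **[Wor08]** J. Worthington. Automatic proof generation in Kleene algebra. In *Proc. RelMiCS/AKA*, 2008.
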